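\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Separated pairs, approximating graphs and expansion in measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vigolo proved that a continuous action is expanding in measure exactly when the graphs
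approximating it along finer and finer partitions have Cheeger constants bounded away from
zero. We give a short proof of this theorem in its full generality, with better constants.
The idea is to approximate pairs of separated sets rather than sets together with their
boundaries. The same argument also yields his characterisation of the warped cones whose
level sets are expanders.
\end{abstract}

\section{Introduction}

This note is concerned with the passage from a group action to its discretisations and
back. Our aim is to show that, once expansion is phrased in terms of two sets instead of
one, this passage rests on a single elementary lemma.

\

{\bf Approximating graphs.}
Let a group $\Gamma$ with finite generating set $S$ act on a measure space $(X,\nu)$. A
partition $\CP$ of $X$ determines a graph $\CG(\CP)$, which records the regions that are
moved into one another by the generators. Graphs of this kind lie behind several explicit
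constructions of expanders \cite{Mar73,GaGa81,BoYe13}. The main theorem of \cite{Vig19}
says that they have uniformly positive Cheeger constants $h(\CG(\CP))$ precisely when the
action is \emph{expanding in measure}, \emph{i.e.}\ when for some $\alpha>0$ the generators
enlarge by a factor $1+\alpha$ every set of finite measure that fills at most half of $X$.
We prove it in the following form:

\begin{alphthm}\label{thm:A}
Let $\Gamma$ act by homeomorphisms on a locally compact metric space with a Radon measure,
and let $(\CP_n)$ be a fine sequence of partitions with measure ratios bounded by $Q$. The
action is expanding in measure if and only if $\inf_n h(\CG(\CP_n))>0$. More precisely:
\begin{itemize}
\item[(i)] if the action is $\alpha$-expanding, then $h(\CG(\CP_n))\geq\alpha/(Q+\alpha)$
for every $n$;
\item[(ii)] if $h(\CG(\CP_n))\geq\alpha>0$ for every $n$, then the action is
$\alpha/(Q+\alpha)$-expanding.
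\end{itemize}
\end{alphthm}

The definitions are in Sections \ref{sec:prelim} and \ref{sec:main}. As in \cite{Vig19},
the measure may be infinite and need not be invariant, the degrees may be unbounded, and
some regions may have large diameter. The original proof gives the smaller constant
$\alpha/((1+\alpha)Q^2)$ in both directions.

\

{\bf Earlier proofs.}
The substantial implication is (ii). In \cite{Vig19} a compact set $K$ is approximated by
sets of vertices, and the graph neighbourhoods of these sets are compared with $S\cdot K$
through a chain of inclusions involving three sequences of radii and two families of
exceptional regions. One then takes a limit of ratios. Half of the measure need not
correspond to half of the vertices, and this requires a further argument in each of the two
implications.

Li, Vigolo and Zhang \cite{LVZ20} adapted the method to asymptotic expansion, for
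measure-class-preserving actions on probability spaces and partitions with mesh tending to
zero. They pass through discretisations weighted by the measure and a notion of admissible
sequence of partitions. Sawicki \cite{Saw20} gave a different argument, based on Poincar\'e
inequalities. It applies to Banach-valued functions, but it uses bounded degrees and is
confined to Lipschitz actions on compact Ahlfors regular spaces.

\

{\bf Expansion \emph{via} separated pairs.}
Call two sets separated if one cannot get from the first to the second in at most one step.
Expansion amounts to saying that whatever is left outside two separated sets is at least
proportional to the smaller of them. This condition does not mention half of the space, so
it is insensitive to the difference between measuring regions and counting them. Moreover,
it only gets stronger when the two sets grow. To transfer it from the graphs to the action
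it is therefore enough to \emph{cover} most of two separated subsets of $X$ by two
separated sets of vertices, and this is Lemma \ref{lem:cover}. There is no need to estimate
the measure of the boundaries of these sets of vertices, nor by how much they overshoot.

This way of expressing expansion is classical for finite graphs, where it is the language
of vertex separators (see \cite{FHL08}, and compare the inequalities for pairs of distant
sets in \cite{AlMi85}). From \cite{Vig19} we keep the use of inner regularity and the
discarding of large regions, and from \cite{LVZ20} the idea of weighting the vertices. Our
contribution is the covering lemma, and the observation that it replaces the rest of the
argument.

\

{\bf Warped cones.}
Separated pairs on a compact space are not affected by adding very short edges to the
graphs. As a by-product, we obtain a short proof of Theorem B of \cite{Vig19} as well.

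\begin{alphthm}\label{thm:B}
Let $\Gamma$ act on a compact connected Riemannian manifold $M$ of positive dimension by
quasi-symmetric homeomorphisms with bounded measure distortion, and let $t_n\to\infty$. The
level sets $M\times\{t_n\}$ of the warped cone $\CO_\Gamma(M)$ are uniformly
quasi-isometric to a family of expanders if and only if the action is expanding in measure.
\end{alphthm}

\

{\bf Organisation of the paper.}
Section \ref{sec:prelim} translates expansion into an inequality for separated pairs.
Theorem \ref{thm:A} is proved in Section \ref{sec:main}. Section \ref{sec:cones}, which is
not needed for Theorem \ref{thm:A}, deals with warped cones. No result from the papers
quoted above is used in the proofs.

\section{Notation and preliminaries on separated pairs}\label{sec:prelim}

The generating set $S$ is finite, with $1\in S=S^{-1}$, and
$S\cdot A\coloneqq\bigcup_{s\in S}s\cdot A$. In a metric space, $N_r(A)$ is the open
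$r$-neighbourhood of $A$. A Borel measure is \emph{Radon} if it is locally finite and the
measure of each Borel set is the supremum of those of its compact subsets. All the subsets
of measure spaces that we consider are measurable. If $W$ is a set of vertices of a graph,
$\partial W$ is the set of vertices outside $W$ that have a neighbour in $W$.

We treat actions and graphs at the same time. Let $(\Omega,\mu)$ be either
\begin{itemize}
\item a measure space with a measurable $\Gamma$-action, in which case
$A^+\coloneqq S\cdot A$; or
\item the vertex set of a countable graph, equipped with a measure, in which case
$A^+\coloneqq A\cup\partial A$.
\end{itemize}
In both cases $A\subseteq A^+$, and $A^+\cap B=\emptyset$ if and only if
$B^+\cap A=\emptyset$.

\begin{de}
The space $(\Omega,\mu)$ is \emph{$\alpha$-expanding} if $\mu(A^+\sm A)\geq\alpha\mu(A)$
whenever $\mu(A)$ is finite and at most $\mu(\Omega)/2$. An action is \emph{expanding in
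measure} if it is $\alpha$-expanding for some $\alpha>0$. The \emph{Cheeger constant}
$h(\CG)$ of a graph is the supremum of the $\alpha$ for which it is $\alpha$-expanding with
respect to the counting measure.
\end{de}

\begin{de}
A pair $(A,B)$ of subsets of $\Omega$ is \emph{separated} if $\mu(A)<\infty$ and
$A^+\cap B=\emptyset$. The space $(\Omega,\mu)$ satisfies the \emph{$c$-cut inequality} if
for every separated pair
\[
 \mu\big(\Omega\sm(A\cup B)\big)\geq c\,\min\{\mu(A),\mu(B)\}.
\]
\end{de}

\begin{lem}\label{lem:cut}
An $\alpha$-expanding space satisfies the $\alpha$-cut inequality. A space that satisfies
the $c$-cut inequality is $c/(1+c)$-expanding.
\end{lem}

\begin{proof}
Let $(A,B)$ be separated. We may assume $\mu(A)\leq\mu(\Omega)/2$, as otherwise $\mu$ is
finite and we can swap $A$ and $B$. The first claim follows because
$A^+\sm A\subseteq\Omega\sm(A\cup B)$.

For the second, let $\mu(A)\leq\mu(\Omega)/2$ be finite. We may assume that
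$b\coloneqq\mu(A^+\sm A)$ is finite too. The pair $(A,\Omega\sm A^+)$ is separated and both
its members have measure at least $\mu(A)-b$. Hence $b\geq c\,(\mu(A)-b)$.
\end{proof}

\section{Expansion in measure and approximating graphs}\label{sec:main}

A \emph{partition} $\CP$ of $(X,\nu)$ is a countable collection of disjoint sets of finite
positive measure, the \emph{regions}, whose union is conull. Its \emph{measure ratios are
bounded by $Q$} if $\nu(R)\leq Q\nu(R')$ for all $R,R'\in\CP$. For $W\subseteq\CP$ we write
$[W]\subseteq X$ for the union of the regions in $W$.

\begin{de}
The \emph{approximating graph} $\CG(\CP)$ has vertex set $\CP$, and distinct regions $R,R'$
are adjacent when $\nu\big((S\cdot R)\cap R'\big)>0$. We call it \emph{weighted} when it
carries the measure $W\mapsto\nu[W]$.
\end{de}

As in \cite{Vig19}, this adjacency relation is understood to be symmetric, which is
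automatic if the action preserves null sets. Remark \ref{rmk:singular} covers the case where
it is not.

\begin{de}
Let $X$ be a metric space. Given partitions $\CP_n$, a set $C\subseteq X$ and $r>0$, let
$E_n(C,r)$ be the union of the regions $R\in\CP_n$ with $\nu(R\cap C)>0$ and
$\diam(R)\geq r$. The sequence $(\CP_n)$ is \emph{fine} if $\nu(E_n(C,r))\to0$ for every
compact $C$ and every $r>0$.
\end{de}

The hypothesis in \cite{Vig19} is that this convergence holds with the condition
$\diam(R)>r_{C,n}$, for some sequence $r_{C,n}\to 0$. It implies fineness, since eventually
$r_{C,n}<r$.

From now on $X$ is a locally compact metric space, $\nu$ is Radon, $\Gamma$ acts by
homeomorphisms and $(\CP_n)$ is fine. These assumptions enter only through the following:

\begin{lem}\label{lem:cover}
Let $(A,B)$ be a separated pair in $X$ and let $\varepsilon>0$. For every large $n$, the
weighted graph $\CG(\CP_n)$ has a separated pair $(W,W')$ with
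\begin{equation}\label{eq:cover}
 \nu\big(A\sm[W]\big)<2\varepsilon\qquad\text{and}\qquad\nu\big(B\sm[W']\big)<2\varepsilon .
\end{equation}
\end{lem}

\begin{proof}
Choose a compact $K\subseteq A$ with $\nu(A\sm K)<\varepsilon$. The set $S\cdot K$ is compact
and disjoint from $B$, so for small $\rho$ its neighbourhood $U\coloneqq N_\rho(S\cdot K)$
has compact closure and satisfies $\nu(B\cap U)<\varepsilon$. Let $L\coloneqq X\sm U$, so
that $\nu(B\sm L)<\varepsilon$. The function $x\mapsto\min_{s\in S}d(s\cdot x,L)$ is
continuous and it is positive on $K$, hence bounded away from zero near $K$. Thus there is an
$r>0$ with
\begin{equation}\label{eq:apart}
 d\big(S\cdot N_r(K),\,N_r(L)\big)\geq r
\end{equation}
(any $r$ will do if $K$ or $L$ is empty). Set
\[
 W\coloneqq\{R\in\CP_n\mid R\subseteq N_r(K)\},\qquad
 W'\coloneqq\{R\in\CP_n\mid \nu(R\sm N_r(L))=0\}.
\]
This pair is separated by \eqref{eq:apart}; note that $[W]\subseteq U$ has finite measure.

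If a region $R\notin W$ meets $K$ in positive measure, or a region $R\notin W'$ meets $L$,
then $\diam(R)\geq r$ and $\nu(R\cap U)>0$. Up to null sets, both $K\sm[W]$ and $L\sm[W']$
are therefore contained in $E_n(\overline U,r)$, which has measure less than $\varepsilon$
for large $n$.
\end{proof}

\begin{prop}\label{prop:transfer}
The action satisfies the $c$-cut inequality if and only if all the weighted graphs
$\CG(\CP_n)$ do.
\end{prop}

\begin{proof}
A separated pair $(W,W')$ in $\CG(\CP_n)$ gives the separated pair
$\big([W],\,[W']\sm S\cdot[W]\big)$ in $X$, and only a null set has been removed from $[W']$.
So the inequality passes from the action to the graphs.

Conversely, let $(A,B)$ be separated in $X$ and take $(W,W')$ as in Lemma \ref{lem:cover}.
Then
\begin{equation}\label{eq:limit}
\begin{aligned}
 \nu\big(X\sm(A\cup B)\big)+4\varepsilon
 &\geq\nu\big(X\sm[W\cup W']\big)\\
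 &\geq c\,\min\{\nu[W],\nu[W']\}
 \geq c\,\big(\min\{\nu(A),\nu(B)\}-2\varepsilon\big),
\end{aligned}
\end{equation}
and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
With $m_n\coloneqq\inf_{R\in\CP_n}\nu(R)>0$ we have $m_n|W|\leq\nu[W]\leq Qm_n|W|$ for all
$W\subseteq\CP_n$. Hence the $\alpha$-cut inequality for either of the two measures on
$\CP_n$ implies the $(\alpha/Q)$-cut inequality for the other.

Statements (i) and (ii) now have the same proof. If one side (the action, or all the graphs
with the counting measure) is $\alpha$-expanding, it satisfies the $\alpha$-cut inequality
by Lemma \ref{lem:cut}. By Proposition \ref{prop:transfer} and the above comparison, the
other side satisfies the $(\alpha/Q)$-cut inequality. By Lemma \ref{lem:cut} again, it is
$\alpha/(Q+\alpha)$-expanding.
\end{proof}

We close the section with two comments on the hypotheses.

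\begin{rmk}\label{rmk:finite}
When $\nu(X)<\infty$, local compactness is superfluous. In the proof of Lemma
\ref{lem:cover}, choose instead a compact $L\subseteq B$ with $\nu(B\sm L)<\varepsilon$, find
$r$ as before, and let $W$ and $W'$ consist of the regions contained in $N_r(K)$ and
$N_r(L)$ respectively. Up to null sets $K\sm[W]$ and $L\sm[W']$ lie in $E_n(K\cup L,r)$,
whence \eqref{eq:cover} for large $n$. This pair has the additional property that
\begin{equation}\label{eq:strong}
 d\big(S\cdot[W],[W']\big)\geq r,\qquad\text{with $r>0$ independent of $n$.}
\end{equation}
\end{rmk}

\begin{rmk}\label{rmk:singular}
Write $R\to R'$ if $\nu((S\cdot R)\cap R')>0$. If this relation is not symmetric, one can
define $\partial W$ either by following the arrows out of $W$ (this is the boundary computed
in the proof in \cite{Vig19}) or by following them in both directions. Our proof of (i)
works for both conventions. If $\nu(X)<\infty$, then \eqref{eq:strong} and $S=S^{-1}$ exclude
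arrows between $W$ and $W'$ in either direction. So (ii) holds for the second convention, and
\emph{a fortiori} for the first. If $\nu(X)=\infty$, the swap in Lemma \ref{lem:cut} never
occurs, so our proof of (ii) applies to the first convention as it stands.

In the one remaining case (ii) is false. Let $\mathbb{Z}/2\mathbb{Z}$ exchange the two layers
of the discrete space $\NN\times\{0,1\}$, and let $\nu$ count the points of
$\NN\times\{0\}$. This action is not expanding. Choose surjections
$f_n\colon\NN\to\{m\mid m>n\}$ with infinite fibres that are injective on
$\{m\mid m\leq n\}$. The regions $R_m=\{(m,0)\}\cup\big(f_n^{-1}(m)\times\{1\}\big)$ have
measure $1$ and are singletons for $m\leq n$, so they form a fine sequence of partitions.
Since $R_{f_n(k)}\to R_k$ for every $k$, the two-sided boundary of a finite set $W$ is
infinite if $W$ contains some $R_m$ with $m>n$, and has $|W|$ elements otherwise.
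\end{rmk}

\section{Separated pairs and warped cones}\label{sec:cones}

Let $(M,\varrho)$ be as in Theorem \ref{thm:B}, with dimension $m$, distance $d$ and volume
$\nu$. The hypotheses on the action mean that there are an increasing function $\eta$ and a
constant $\Theta$ such that
\[
 \frac{d(s\cdot x,s\cdot y)}{d(s\cdot x,s\cdot z)}\leq\eta\left(\frac{d(x,y)}{d(x,z)}\right)
 \qquad\text{and}\qquad \nu(s\cdot A)\leq\Theta\nu(A)
\]
for all $s\in S$, all points $y\neq x\neq z$ and all $A\subseteq M$. By compactness there is
a $C$ with
\begin{equation}\label{eq:vol}
 C^{-1}\rho^m\leq\nu(B_x(\rho))\leq C\rho^m
 \qquad\text{for } x\in M,\ 0<\rho\leq1+\diam(M),
\end{equation}
and the upper bound then holds for every $\rho>0$.

The generators are in fact Lipschitz. Indeed, given $x\neq y$ let
$\lambda\coloneqq d(s\cdot x,s\cdot y)/\eta(1)$, which is at most $\diam(M)$ as
$\eta(1)\geq1$. If $d(x,z)\geq d(x,y)$ then $d(s\cdot x,s\cdot z)\geq\lambda$. Hence
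$B_{s\cdot x}(\lambda)\subseteq s\cdot B_x(d(x,y))$, and \eqref{eq:vol} gives
$\lambda^m\leq C^2\Theta\,d(x,y)^m$. We denote by $\Lambda$ a common Lipschitz constant.

\

Give $M\times[1,\infty)$ the Riemannian metric $t^2\varrho+dt^2$. A \emph{chain} is a finite
succession of paths and of jumps $(x,t)\mapsto(s\cdot x,t)$ with $s\in S$, where each jump
has length $1$. Roe's \emph{warped cone} $\CO_\Gamma(M)$ \cite{Roe05} is $M\times[1,\infty)$
with the distance $\delta_\Gamma$ given by the infimum of the lengths of chains.

A map $f$ is a \emph{$k$-quasi-isometry} if every point of its target is within distance $k$
of its image and $k^{-1}d(x,y)-k\leq d(f(x),f(y))\leq k\,d(x,y)+k$ for all $x,y$. Two
families of spaces are \emph{uniformly quasi-isometric} if they are matched by
$k$-quasi-isometries with a single $k$; this is an equivalence relation. A \emph{family of
expanders} is a sequence of finite graphs with cardinalities tending to infinity, uniformly
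bounded degrees and Cheeger constants bounded away from zero.

For $t\geq1$ choose a maximal set $Y_t\subset M$ of points at mutual distance at least $1/t$.
Assigning each point of $M$ to a nearest point of $Y_t$, with ties broken by a fixed order,
we get a partition $\CP_t=\{R_y\mid y\in Y_t\}$ with
$B_y(1/2t)\subseteq R_y\subseteq B_y(1/t)$. By \eqref{eq:vol}, its measure ratios are bounded
by $2^mC^2$ and $|\CP_t|\to\infty$. Let $\CH_t\supseteq\CG(\CP_t)$ be the graph on $\CP_t$ in
which distinct regions $R,R'$ are adjacent if
\[
 (S\cdot R)\cap R'\neq\emptyset\qquad\text{or}\qquad d(R,R')\leq1/t .
\]
These are a minor variant of the graphs used in \cite{Vig19,Saw20}, where versions of the
next two lemmas can also be found. We prove them for completeness.

\begin{lem}\label{lem:levels}
The graphs $\CH_t$ have uniformly bounded degrees and are uniformly quasi-isometric to the
level sets $(M\times\{t\},\delta_\Gamma)$.
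\end{lem}

\begin{proof}
The neighbours of $R_y$ are disjoint subsets of
$\bigcup_{s\in S}B_{s\cdot y}((\Lambda+4)/t)$, so \eqref{eq:vol} bounds their number.

Let $p\colon M\times\{t\}\to\CH_t$ be the surjection sending a point to its region. With
respect to $\delta_\Gamma$, regions have diameter at most $2$ and adjacent regions are at
distance at most $1$. Thus $\delta_\Gamma(u,v)\leq3\,d_{\CH_t}(p(u),p(v))+2$.

Conversely, take a chain of length $\ell$ from $u$ to $v$. If $\ell<t/2$, it stays above
height $t/2$. Each of its paths, say of length $\lambda$, then projects to a path in $M$ that
splits into at most $2\lambda+1$ arcs of length at most $1/t$. Every arc and every jump
accounts for at most one edge, so $d_{\CH_t}(p(u),p(v))\leq2\ell+1$. If $\ell\geq t/2$, we
split a minimising geodesic of $M$ instead and obtain
$d_{\CH_t}(p(u),p(v))\leq t\diam(M)+1\leq2\ell\diam(M)+1$.
\end{proof}

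\begin{lem}\label{lem:qi}
Let $f\colon\CG\to\CH$ be a $k$-quasi-isometry between finite connected graphs of degree at
most $D$, with their counting measures. If $\CG$ satisfies the $c$-cut inequality with $c>0$,
then $\CH$ satisfies the $c'$-cut inequality for some $c'=c'(c,k,D)>0$.
\end{lem}

\begin{proof}
We write $\lesssim$ for inequalities up to a factor depending on $c,k,D$. Let $(W,W')$ be
separated in $\CH$ and let $Z$ be the set of remaining vertices, so that every path from $W$
to $W'$ meets $Z$. Let $Z'$ be the set of vertices within distance $2k$ of $Z$. Since $f$
sends adjacent vertices to vertices at distance at most $2k$, the sets
$V\coloneqq f^{-1}(W\sm Z')$ and $V'\coloneqq f^{-1}(W'\sm Z')$ are separated. The fibres of
$f$ have diameter at most $k^2$, so the smaller of these sets, say $V$, satisfies
$|V|\lesssim|f^{-1}(Z')|\lesssim|Z|$. Every $w\in W$ is within $k$ of some $f(v)$, and if
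$v\notin V$ then $w$ is within $3k$ of $Z$. Therefore $|W|\lesssim|V|+|Z|\lesssim|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The sequence $(\CP_{t_n})$ is fine. If the action is expanding in measure, the graphs
$\CH_{t_n}\supseteq\CG(\CP_{t_n})$ have Cheeger constants bounded away from zero by Theorem
\ref{thm:A}, and we conclude with Lemma \ref{lem:levels}.

Suppose now that the level sets are uniformly quasi-isometric to a family of expanders. By
Lemmas \ref{lem:cut}, \ref{lem:levels} and \ref{lem:qi} and the bound on measure ratios, there
is a $c>0$ such that every $\CH_{t_n}$, weighted by $\nu$, satisfies the $c$-cut inequality.
Given a separated pair $(A,B)$ in $M$ and $\varepsilon>0$, take $(W,W')$ as in Remark
\ref{rmk:finite}. By \eqref{eq:strong}, this pair is separated in $\CH_{t_n}$ as soon as
$1/t_n<r$, so \eqref{eq:limit} holds. Hence the action satisfies the $c$-cut inequality, and
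it is expanding in measure by Lemma \ref{lem:cut}.
\end{proof}

\end{document}
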